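\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\qhstr}{\mathsf{qh}\text{.}\mathsf{str}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mcF}{\mathcal{F}}

\begin{document}

\title[The lattice criterion for quasi-hereditary structures]{A short proof of the lattice criterion for quasi-hereditary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flores, Kimura and Rognerud proved that the quasi-hereditary structures on a hereditary incidence algebra form a lattice exactly when the underlying poset contains no crown. We give a short proof, which encodes a structure by the highest weight in each interval. Their formulas for meets and joins and their criterion for tree quivers follow as well. The argument also shows that a crown rules out the lattice property for an arbitrary incidence algebra, which is one implication of their conjecture.
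\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A quasi-hereditary algebra, in the sense of Cline, Parshall and Scott \cite{CPS88}, comes with a partial order on its simple modules, and one algebra usually admits many suitable orders. For a hereditary algebra, Dlab and Ringel showed that every total order will do \cite{DR89}. Flores, Kimura and Rognerud \cite{FKR22} identify two orders when they have the same standard modules, and they arrange the resulting \emph{quasi-hereditary structures} on an algebra $A$ into a finite poset $\qhstr(A)$. This article concerns their criterion for $\qhstr(A)$ to be a lattice.

A \emph{crown} in a poset $P$ is a family of distinct elements $z_t$, indexed by $t\in\mathbb{Z}/n\mathbb{Z}$ with $n\geq 4$ even, among which the only strict relations are $z_t<z_{t\pm1}$ for $t$ odd. In the terminology of \cite{FKR22}, it is a full subposet isomorphic to $Z_n$. Our purpose is to give a short proof of \cite[Theorem~6.5]{FKR22}.

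\begin{thm}[Theorem \ref{thm-main}]\label{intro-main}
Let $P$ be a finite poset whose incidence algebra $A(P)$ is hereditary. Then $\qhstr(A(P))$ is a lattice if and only if $P$ contains no crown.
\end{thm}

We also recover the two accompanying results of \cite{FKR22}: the formulas for meets and joins (Corollary \ref{cor-formulas}) and the criterion for tree quivers (Corollary \ref{cor-tree}).

Let us describe the earlier work. In \cite{FKR22}, necessity is first checked for the crown itself. It is then transported to $P$ by an interval-preserving embedding, built from an extension of adapted orders and the functors of a recollement. Sufficiency rests on two inductions, which show that a certain transitive closure is antisymmetric.

For trees there is a later, purely combinatorial treatment by Abram, Bastidas, G\'elinas, Pilaud and Sack \cite{ABGPS25}. They study the poset of acyclic sourcings of the path hypergraph of a directed tree. By Proposition \ref{pro-order} below, this is the poset of quasi-hereditary structures, up to conventions. They prove that its MacNeille completion is an ornamentation lattice, a notion originating with Defant and Sack \cite{DS24}, and that the two coincide for unstarred trees. They also determine which subhypergraphs give lattices \cite[Theorems~1.3, 1.4 and~1.6]{ABGPS25}. These theorems do not cover Hasse diagrams with cycles, which Theorem \ref{intro-main} allows.

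Our proof records the highest weight in each interval of $P$, which we call its \emph{peak}. In Section \ref{sec-prelim}, one filtration of the projective modules shows that structures are compared by comparing their peaks in $P$. Each implication then needs one short argument, given in Section \ref{sec-lattice}. For necessity, we take the rotated orders used on a bare crown in \cite[Proposition~6.11]{FKR22} and place them above the rest of $P$. Four of them force the peaks of a join to run around a cycle, so no embedding, completion or classification is required. For sufficiency, we orient the comparability graph of $P$ and observe that a shortest oriented cycle would be a crown. This device is not new: we take it from Pilaud \cite[proof of Proposition~8]{Pil24}, and for trees its conclusion is \cite[Theorem~1.4(2)]{ABGPS25}. Applied directly to $P$, it makes a study of the Hasse diagram unnecessary. No result of \cite{FKR22}, \cite{ABGPS25} or \cite{Pil24} is assumed.

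Theorem \ref{intro-main} is conjectured to hold without the hereditary hypothesis \cite[Conjecture~6.4]{FKR22}. In Section \ref{sec-general}, which is not needed for the results above, we obtain one implication. We do not prove the other.

\begin{thm}[Theorem \ref{thm-general}]
If a finite poset $P$ contains a crown, then $\qhstr(A(P))$ is not a lattice.
\end{thm}

\begin{notation}
We work over a field $\kk$, with finite-dimensional algebras and right modules. Paths are composed from left to right. The given order on $P$ is written $\leq$, and intervals $[i,j]$ always refer to it, with $i\leq j$. Orders on weights are written $\lhd$ and are reflexive. The transitive closure of a relation $R$ is $R^{\sf tc}$.
\end{notation}

\section{Preliminaries}\label{sec-prelim}

\subsection{Quasi-hereditary structures}

Let $A$ be a basic algebra with primitive idempotents $e_i$ and simple modules $S(i)$, and let $\lhd$ be a partial order on the indices. The \emph{standard module} $\Delta(i)$ is the largest quotient of $e_iA$ all of whose composition factors $S(j)$ satisfy $j\lhd i$. The \emph{costandard module} $\nabla(i)$ is defined dually. Write $\mcF(\Delta)$ for the class of modules filtered by standard modules. The order is \emph{quasi-hereditary} if, for every $i$, we have $[\Delta(i):S(i)]=1$ and the kernel of $e_iA\to\Delta(i)$ is filtered by modules $\Delta(k)$ with $i\lhd k$ and $k\neq i$.

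Two quasi-hereditary orders are \emph{equivalent} if their standard modules agree; their costandard modules then agree too \cite{Rin91}. The equivalence classes $[\lhd]$ form the poset $\qhstr(A)$, where
\[
[\lhd_1]\preceq[\lhd_2]\quad\Longleftrightarrow\quad \mcF(\Delta_2)\subseteq\mcF(\Delta_1).
\]
We use the basic fact that a refinement of a quasi-hereditary order is quasi-hereditary and equivalent to it \cite[Section~1]{DR92}. Thus every structure is represented by a total order. As in \cite{FKR22}, put
\[
\Dec(\lhd)=\{(j,i)\mid[\Delta(i):S(j)]\neq0\},\qquad
\Inc(\lhd)=\{(i,j)\mid[\nabla(j):S(i)]\neq0\}.
\]

\subsection{Hereditary incidence algebras}

The incidence algebra $A(P)$ has a basis of elements $e_{ij}$ for $i\leq j$, with $e_{ij}e_{kl}=\delta_{jk}e_{il}$ and $e_i=e_{ii}$. We recall the usual proof of the next lemma (compare \cite[Lemma~6.7]{FKR22}).

\begin{lem}\label{lem-chain}
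If $A=A(P)$ is hereditary, then every interval of $P$ is a chain. Hence $A$ is the path algebra of the Hasse quiver of $P$.
\end{lem}

\begin{proof}
Suppose that $b,c\in[i,j]$ are incomparable. The submodule $e_{ib}A+e_{ic}A$ of $e_iA$ is projective with top $S(b)\oplus S(c)$, so it is isomorphic to $e_bA\oplus e_cA$. It thus contains $S(j)$ twice as a composition factor, while $e_iA$ contains it once. So $[i,j]$ is a chain, and the Hasse quiver has exactly one path from $i$ to $j$.
\end{proof}

Until the end of Section \ref{sec-lattice} we work in the following setting.
\begin{quote}
$(\ast)$\quad $P$ is a finite poset whose intervals are chains, $Q$ is its Hasse quiver with arrows possibly repeated, and $A=\kk Q$.
\end{quote}
Every path from $i$ to $j$ then has vertex set $[i,j]$. We allow repeated arrows because \cite{FKR22} allows them for trees.

\subsection{Peaks}

\begin{dfn}
Let $\lhd$ be a partial order on $P$. The \emph{peak} of an interval $I=[i,j]$ is its greatest element for $\lhd$, if there is one. It is denoted by $m(I)$ or $m[i,j]$. The peak of a path is the peak of its vertex set. For an order $\lhd_s$ we write $m_s$.
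\end{dfn}

Suppose that every interval has a peak, as happens when $\lhd$ is total. The kernel of $e_iA\to\Delta(i)$ is spanned by the paths visiting a vertex $k$ for which $k\lhd i$ fails. So $\Delta(i)$ has as a basis the paths starting at $i$ with peak $i$. Together with the dual statement, this gives
\begin{equation}\label{eq-dec}
\Dec(\lhd)=\{(j,i)\mid m[i,j]=i\},\qquad \Inc(\lhd)=\{(i,j)\mid m[i,j]=j\}.
\end{equation}

\begin{lem}\label{lem-filtration}
If every interval has a peak, then $\lhd$ is quasi-hereditary, and $[\lhd]$ depends only on the peaks.
\end{lem}

\begin{proof}
List the vertices as $k_1,\dots,k_r$ along a linear extension of $\lhd$. Fix $i$, and let $M_t\subseteq e_iA$ be the span of the paths with peak in $\{k_t,\dots,k_r\}$. Prolonging a path can only raise its peak for $\lhd$, so
\begin{equation}\label{eq-filtration}
e_iA=M_1\supseteq M_2\supseteq\dots\supseteq M_{r+1}=0
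\end{equation}
is a chain of submodules. Cutting at $k=k_t$ writes the paths from $i$ with peak $k$ uniquely as the products $pq$, where $p$ goes from $i$ to $k$, $q$ starts at $k$, and both have peak $k$. Hence $M_t/M_{t+1}$ is a direct sum of copies of $\Delta(k)$, one for each such $p$. A path $p$ exists only if $i\lhd k$, and for $k=i$ there is exactly one. Also $[\Delta(i):S(i)]=1$, since $Q$ is acyclic. The last assertion follows from the basis of $\Delta(i)$ given above.
\end{proof}

In the next proposition, the equivalence of (1) and (2) is also in \cite[Lemma~2.21]{FKR22}.

\begin{pro}\label{pro-order}
For total orders $\lhd_1$ and $\lhd_2$ on $P$, the following are equivalent.
\begin{enumerate}
\item $[\lhd_1]\preceq[\lhd_2]$.
\item $\Dec(\lhd_1)\subseteq\Dec(\lhd_2)$.
\item $m_2(I)\leq m_1(I)$ for every interval $I$.
\end{enumerate}
\end{pro}

\begin{proof}
(1)$\Rightarrow$(2). The module $\Delta_2(i)$ has top $S(i)$ and a $\Delta_1$-filtration, so $\Delta_1(i)$ is a quotient of it.

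(2)$\Rightarrow$(3). Let $k=m_1[i,j]$. Then $m_1[k,j]=k$, so $m_2[k,j]=k$ by \eqref{eq-dec}. Hence $m_2[i,j]>k$ is impossible. As $[i,j]$ is a chain, $m_2[i,j]\leq k$.

(3)$\Rightarrow$(1). Take the filtration \eqref{eq-filtration} for $\lhd_1$, and a path from $i$ to $j$ with $\lhd_1$-peak $k_t$. By (3) we have $m_2[i,j]\in[i,k_t]$, so $m_2[i,j]=m_2[i,k_t]$. Whether this path vanishes in $\Delta_2(i)$ therefore depends only on $t$. The kernel of $e_iA\to\Delta_2(i)$ is spanned by paths, so the images of the $M_t$ filter $\Delta_2(i)$ with $t$-th factor either $0$ or $M_t/M_{t+1}$. Thus $\Delta_2(i)\in\mcF(\Delta_1)$ for every $i$.
\end{proof}

\section{The lattice criterion}\label{sec-lattice}

By Lemma \ref{lem-chain}, the following statement contains Theorem \ref{intro-main}.

\begin{thm}\label{thm-main}
In the setting $(\ast)$, the poset $\qhstr(A)$ is a lattice if and only if $P$ contains no crown.
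\end{thm}

The two implications are Propositions \ref{pro-crown} and \ref{pro-meet}.

\subsection{Posets containing a crown}

\begin{pro}\label{pro-crown}
If $P$ contains a crown, then $\qhstr(A)$ has two elements without a join.
\end{pro}

\begin{proof}
Let $Z=\{z_1,\dots,z_n\}$ be a crown, and fix a total order on $P\setminus Z$. For $s=1,2,3,4$, extend it to a total order $\lhd_s$ on $P$ by placing
\begin{equation}\label{eq-rotation}
z_s\lhd_s z_{s+1}\lhd_s\dots\lhd_s z_{s+n-1}
\end{equation}
above $P\setminus Z$. An interval $I$ is a chain, so either $|I\cap Z|\leq1$ or $I\cap Z=\{z_{t-1},z_t\}$ for some $t$. In the first case $m_s(I)$ does not depend on $s$, and we call it $\mu(I)$. In the second case we put $\mu(I)=z_t$.

Then $m_s(I)=\mu(I)$, except when $I\cap Z=\{z_{s-1},z_s\}$, where $m_s(I)$ is $z_{s-1}$ instead of $z_s$. Each interval is exceptional for at most one $s$. Moreover, $z_{s-1}>z_s$ for odd $s$, and $z_{s-1}<z_s$ for even $s$. Taking maxima and minima for $\leq$, we obtain
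\[
\max\{m_2(I),m_4(I)\}=\mu(I)=\min\{m_1(I),m_3(I)\}\qquad\text{for all }I.
\]
By Proposition \ref{pro-order}, both $[\lhd_2]$ and $[\lhd_4]$ are upper bounds of $[\lhd_1]$ and $[\lhd_3]$. Suppose that a total order $\lhd$ represents a join of $[\lhd_1]$ and $[\lhd_3]$. The same proposition puts its peak $m(I)$ between the two outer terms of the display, so $m=\mu$. The interval with endpoints $z_{t-1}$ and $z_t$ now gives $z_{t-1}\lhd z_t$ for every $t\in\mathbb{Z}/n\mathbb{Z}$, which contradicts antisymmetry.
\end{proof}

\subsection{Posets without crowns}

\begin{pro}\label{pro-meet}
Suppose that $P$ contains no crown. For all total orders $\lhd_1$ and $\lhd_2$ on $P$, there is a total order $\lhd$ with $\Dec(\lhd)=\Dec(\lhd_1)\cap\Dec(\lhd_2)$. It represents the meet of $[\lhd_1]$ and $[\lhd_2]$, and $\qhstr(A)$ is a lattice.
\end{pro}

\begin{proof}
Let $R=\Dec(\lhd_1)\cap\Dec(\lhd_2)$. For $i<j<k$ we have $[i,k]=[i,j]\cup[j,k]$. So by \eqref{eq-dec} each $\Dec(\lhd_s)$, and hence $R$, has the following properties.
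\begin{itemize}
\item[(a)] If $(k,i)\in R$, then $(j,i)\in R$.
\item[(b)] If $(k,j)\in R$ and $(j,i)\in R$, then $(k,i)\in R$.
\end{itemize}
For each pair $i<j$, draw an arrow $j\to i$ if $(j,i)\in R$, and an arrow $i\to j$ otherwise. We claim that this directed graph is acyclic.

If not, take a shortest oriented cycle. It is not a triangle, since the vertices of a triangle form a chain $i<j<k$, where (a) excludes $i\to j\to k\to i$ and (b) excludes $i\to k\to j\to i$. It has no chord, since a chord in either direction gives a shorter oriented cycle. So it has at least four vertices, and only consecutive ones are comparable. By transitivity, $<$ and $>$ alternate around it. It is therefore a crown, and the claim follows.

Choose a total order $\lhd$ with $x\lhd y$ for every arrow $x\to y$. For $i<j$ we then have
\begin{equation}\label{eq-extension}
j\lhd i\quad\Longleftrightarrow\quad(j,i)\in R.
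\end{equation}
By (a), it follows that $m[i,j]=i$ if and only if $(j,i)\in R$. Thus $\Dec(\lhd)=R$, and $[\lhd]$ is the meet by Proposition \ref{pro-order}. Finally, a total order refining $\geq$ has $m[i,j]=i$ for all $i\leq j$, so it represents a greatest element. A finite poset with meets and a greatest element is a lattice.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\begin{rem}
Only (a) and (b) were used. So, if $P$ has no crown, $\qhstr(A)$ is the lattice of all reflexive relations contained in $\geq$ that satisfy (a) and (b). Up to orientation, these are the ornamentations of \cite{DS24,ABGPS25}. For the chain $1<\dots<n$, they correspond to the sequences $(d_i)$ with $i\leq d_i\leq n$ such that $i\leq j\leq d_i$ implies $d_j\leq d_i$. This is the model of the Tamari lattice due to Huang and Tamari \cite{HT72}, and we recover the identification of $\qhstr(A)$ with that lattice in \cite[Section~4]{FKR22}.
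\end{rem}

\subsection{Explicit meets and joins}

We next deduce the formulas of \cite[Theorem~6.23]{FKR22}.

\begin{cor}\label{cor-formulas}
If $P$ contains no crown, then the meet and the join of $[\lhd_1]$ and $[\lhd_2]$ are represented, respectively, by the partial orders
\begin{gather*}
\bigl((\Dec(\lhd_1)\cap\Dec(\lhd_2))\cup\Inc(\lhd_1)\cup\Inc(\lhd_2)\bigr)^{\sf tc},\\
\bigl((\Inc(\lhd_1)\cap\Inc(\lhd_2))\cup\Dec(\lhd_1)\cup\Dec(\lhd_2)\bigr)^{\sf tc}.
\end{gather*}
\end{cor}

\begin{proof}
We may take $\lhd_1$ and $\lhd_2$ total. Keep $R$ and $\lhd$ from the last proof, and call the first relation $\lhd'$. If $i<j$ and $(i,j)\in\Inc(\lhd_s)$, then $(j,i)\notin R$. So \eqref{eq-extension} shows that $\lhd'$ is contained in $\lhd$. In particular, it is a partial order.

By Lemma \ref{lem-filtration}, it remains to show that the $\lhd$-peak $k$ of an interval $I$ satisfies $x\lhd'k$ for all $x\in I$. If $x\geq k$, then $(x,k)\in\Dec(\lhd)=R$. If $x<k$, then $(k,x)\notin R$, so $y=m_s[x,k]$ satisfies $x<y\leq k$ for some $s\in\{1,2\}$. Now $(x,y)\in\Inc(\lhd_s)$, and $y\lhd'k$ by descending induction along $I$. Hence $x\lhd'k$.

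Replacing $\leq$ by $\geq$ preserves intervals, peaks and the absence of crowns. It exchanges $\Dec$ and $\Inc$ by \eqref{eq-dec}, and it reverses $\preceq$ by Proposition \ref{pro-order}(3). This gives the formula for the join.
\end{proof}

\subsection{Tree quivers}

For $n\geq4$, let $\widetilde{D}_n$ be the quiver on $n+1$ vertices made of a directed path, possibly trivial, with two further arrows entering its first vertex and two leaving its last. The following is \cite[Theorem~6.1]{FKR22}.

\begin{cor}\label{cor-tree}
Let $Q$ be a finite acyclic quiver whose underlying graph is a tree, possibly with multiple edges. Then $\qhstr(\kk Q)$ is a lattice if and only if no $\widetilde{D}_n$ is a subquiver of $Q$.
\end{cor}

\begin{proof}
Ordering the vertices by reachability gives a poset $P$ satisfying $(\ast)$. The four leaves of a subquiver $\widetilde{D}_n$ form a crown. By Theorem \ref{thm-main}, it remains to obtain such a subquiver from a crown $(z_t)$.

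Let $I_t$ be the interval with endpoints $z_t$ and $z_{t+1}$, which is a path in the tree. Choose a root, let $v_t$ be the vertex of $I_t$ nearest to it, and choose $t$ with $v=v_t$ as far from the root as possible. Each of $I_{t-1}$ and $I_{t+1}$ meets $I_t$ and has a vertex no farther from the root than $v$, so both contain $v$. Their endpoints give $a,a'\leq v\leq b,b'$, with $a,a'$ incomparable and $b,b'$ incomparable. The paths from $a$ and $a'$ to $v$ thus merge at a vertex $u\leq v$ that receives arrows from two distinct vertices. Dually, some $w\geq v$ sends arrows to two distinct vertices. These four arrows and a path from $u$ to $w$ form a quiver $\widetilde{D}_n$.
\end{proof}

\section{Crowns in arbitrary incidence algebras}\label{sec-general}

In this section $P$ is any finite poset and $A=A(P)$. For a total order $\lhd$, peaks are defined as before, and the support of $\Delta(k)$ is $D(k)=\{j\geq k\mid m[k,j]=k\}$. The non-empty sets
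\[
L(i,k)=\{j\geq i\mid m[i,j]=k\}
\]
will be called the \emph{layers} at $i$. A layer $L(i,k)$ has least element $k$ for $\leq$ and is contained in $D(k)$.

\begin{lem}\label{lem-general}
A total order is quasi-hereditary if and only if $L(i,k)=D(k)$ for every layer. For quasi-hereditary total orders, conditions {\rm(1)} and {\rm(3)} of Proposition \ref{pro-order} remain equivalent.
\end{lem}

\begin{proof}
Write the order as $k_1\lhd\dots\lhd k_r$. For a module $M$, put $M_t=M(e_{k_t}+\dots+e_{k_r})A$. By \cite[Section~1]{DR92}, $M$ lies in $\mcF(\Delta)$ if and only if each $M_t/M_{t+1}$ is a direct sum of copies of $\Delta(k_t)$. For $M=e_iA$, this factor is the quotient of $\Delta(k_t)$ with support $L(i,k_t)$, and it vanishes unless $i\lhd k_t$. The first assertion follows.

The proof of (3)$\Rightarrow$(1) is unchanged, with the elements $e_{ij}$ in place of paths. Assume (1), and refine the $\Delta_2$-filtration of $e_iA$ just described to a $\Delta_1$-filtration. The dimension vectors of the standard modules are linearly independent, so the factors of a $\Delta_1$-filtration do not depend on its choice. Their supports are therefore the $\lhd_1$-layers at $i$. Thus the $\lhd_1$-layer containing $j$ lies in the $\lhd_2$-layer containing $j$. Comparing least elements gives $m_2[i,j]\leq m_1[i,j]$.
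\end{proof}

\begin{thm}\label{thm-general}
If $P$ contains a crown $Z$, then $\qhstr(A(P))$ is not a lattice.
\end{thm}

\begin{proof}
Starting from $P$, repeatedly delete an element outside $Z$ that is minimal or maximal among those remaining. Let $C$ be the set left at the end. All minimal and maximal elements of $C$ lie in $Z$. Since $Z$ has no chain of three elements, each element of $Z$ is in turn minimal or maximal in $C$.

For $s=1,2,3,4$, define a total order $\lhd_s$ by listing from smallest to largest: first $C\setminus Z$ along a fixed linear extension of $\leq$, then $Z$ as in \eqref{eq-rotation}, and last $P\setminus C$ in reverse order of deletion. Every $k\in P$ is then minimal or maximal for $\leq$ in $\{x\mid x\lhd_s k\}$. In the first case $L(i,k)$ is empty unless $i=k$, and in the second case $D(k)=\{k\}$. So $\lhd_s$ is quasi-hereditary by Lemma \ref{lem-general}.

If an interval $I$ is not contained in $C$, or if $|I\cap Z|\leq1$, then its peak does not depend on $s$. Otherwise the elements of $I\cap Z$ must be the endpoints of $I$, so they are $z_{t-1}$ and $z_t$ for some $t$. In that case $m_s(I)=z_t$ for $s\neq t$, and $m_s(I)=z_{t-1}$ for $s=t$. These are the only facts about the four orders used in the proof of Proposition \ref{pro-crown}. That proof, with Lemma \ref{lem-general} in place of Proposition \ref{pro-order}, shows that $[\lhd_1]$ and $[\lhd_3]$ have no join.
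\end{proof}

\end{document}
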